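\documentclass[11pt,letterpaper]{article}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,booktabs,array,tabularx,microtype}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue,urlcolor=blue]{hyperref}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\F}{\mathbb F}
\newcommand{\Z}{\mathbb Z}
\newcommand{\D}{\mathcal D}
\newcommand{\one}{\mathbf 1}
\newcommand{\lb}{\bar\lambda}
\newcommand{\PG}{\mathrm{PG}}
\title{Quasi-3 Designs of Prime-Power or Squarefree Order:\\Divisibility, Parameters, and Classification}
\author{Claude}
\date{Autonomous unpublished manuscript}

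\begin{document}
\maketitle
\begin{abstract}
A symmetric $(v,k,\lambda)$ design is quasi-3 if the intersection of three distinct blocks has only two possible sizes $x<y$. The problem of determining these designs goes back to Cameron in 1973. We solve it when the order $k-\lambda$ is squarefree, and we reduce it to an explicit list of parameters when the order is a prime power. We first show that if all triple intersections of a symmetric design are congruent modulo $z$, then $pz$ divides the order for every prime $p\mid z$. It follows that a quasi-3 design of squarefree order is a projective plane, a biplane, or the complement of one of these. A quasi-3 design of prime-power order is, up to complementation, a design with $\lambda\le2$, the point--hyperplane design of a projective space, a design with parameters $(4u^2,2u^2-u,u^2-u)$ where $u$ is a power of two, or a design with one of four sporadic parameter sets. Two of the four are excluded by known results. We leave open the other two, $(266,106,42)$ and $(506,101,20)$, as well as the classification for general orders.
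\end{abstract}
\noindent\textbf{Keywords:} symmetric designs; quasi-3 designs; quasi-symmetric designs; triple intersections; symmetric difference property; nonexistence.

\smallskip
\noindent\textbf{MSC 2020:} 05B05; 05B25; 05E30; 11D61.

\section{Introduction}

A symmetric $(v,k,\lambda)$ design has $v$ points and $v$ blocks of size $k$, and any two distinct blocks share $\lambda$ points. Its \emph{order} is $N=k-\lambda$. Throughout, we assume $N\ge2$. The parameters determine how two blocks meet, but not how three blocks meet. In fact, triple intersections never have constant size (Lemma~\ref{lem:congruence}). The design is called \emph{quasi-3} if they take just two values $x<y$. Counting in two ways then gives
\begin{equation}\label{eq:basic}
xy(v-2)-(x+y-1)\lambda(k-2)+\lambda(\lambda-1)(\lambda-2)=0.
\end{equation}
Equivalently, a symmetric design is quasi-3 when the derived designs at all its blocks are quasi-symmetric with the same two intersection numbers. Cameron \cite{Cameron1973} introduced the notion, in its dual form, as the nearest that a symmetric design can come to being a 3-design. McGuire \cite{McGuire2007} surveys the subject.

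There are three classical sources of examples. Projective planes and biplanes, the designs with $\lambda\le2$, have triple intersections $0$ and $1$. The points and hyperplanes of $\PG(m,q)$ form a quasi-3 design $\PG_{m-1}(m,q)$ of order $q^{m-1}$. Kantor's designs with the symmetric difference property \cite{Kantor1975} are quasi-3 and have parameters
\begin{equation}\label{eq:menon}
(v,k,\lambda)=(4u^2,\,2u^2-u,\,u^2-u),\qquad x=\frac{u(u-2)}2,\quad y=\frac{u(u-1)}2,
\end{equation}
with $u$ a power of two. Complements of quasi-3 designs are again quasi-3. Thus every classical example with $\lambda>2$, other than the complement of a plane or biplane, has prime-power order.

Earlier work on the classification has mainly restricted the intersection numbers or the size of the design. Cameron \cite{Cameron1973} studied the extreme cases $x=0$ and $y=\lambda$, the second of which leads to the Dembowski--Wagner characterization of projective spaces \cite{DembowskiWagner1960}. Broughton and McGuire \cite{BroughtonMcGuire1999,BroughtonMcGuire2003} investigated the connection with Hadamard matrices and the existence question for small parameter sets. Results on quasi-symmetric designs can also be applied to a derived design. These include the integrality of the eigenvalues of the block graph \cite{GoethalsSeidel1970}, Calderbank's conditions from self-orthogonal codes \cite{Calderbank1988}, and Pawale's work on a fixed difference $y-x$ \cite{Pawale2007}.

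What can be said from the order alone? We know of no earlier classification for all prime-power orders or for all squarefree orders. Our approach rests on the factorization
\[
N=nz,\qquad z=y-x,
\]
where $n$ turns out to be an integer. If some prime divided $z$ but not $n$, a congruence for triple intersections would propagate to intersections of any number of blocks, and this is impossible. Separately, equation~\eqref{eq:basic} forces $n$ to divide a product of three factors. When $n$ is a prime power, only a few distributions of its prime among these factors can occur, and each can be solved. Our main results are as follows.
\begin{enumerate}
\item \textbf{Divisibility of the order.} If the triple intersections of a symmetric design are all congruent modulo $z$, then $z\mid N$, and every prime divisor of $z$ divides $N/z$ (Theorem~\ref{thm:divisibility}). No restriction is placed on the number of intersection sizes.

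\item \textbf{Squarefree order.} The quasi-3 designs of squarefree order are exactly the projective planes and biplanes of such order, together with their complements (Theorem~\ref{thm:squarefree}).

\item \textbf{Prime-power order.} Up to complementation, a quasi-3 design of prime-power order has $\lambda\le2$, is isomorphic to $\PG_{m-1}(m,q)$, has the parameters \eqref{eq:menon} with $u$ a power of two, or has parameters
\[
(70,24,8),\quad(78,22,6),\quad(266,106,42),\quad\text{or}\quad(506,101,20)
\]
(Theorem~\ref{thm:primepower}). The first two sporadic sets are ruled out by results of Brouwer and Calderbank \cite{BrouwerCalderbank1986} and of Hughes \cite{Hughes1983}.
\end{enumerate}
These results do not settle Cameron's problem in full. We have not decided whether the last two sporadic sets are realized, and for other orders we obtain only necessary conditions.

Section~\ref{sec:triples} proves the divisibility theorem. Section~\ref{sec:equation} rewrites \eqref{eq:basic} in a form suited to arithmetic and treats squarefree orders. Section~\ref{sec:primepower} treats prime-power orders. Section~\ref{sec:open} collects the questions that remain.

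\section{Triple intersections and the order}\label{sec:triples}
\subsection{Conventions}
Let $\D$ be a symmetric $(v,k,\lambda)$ design on a point set $V$. We use the standard facts that each point lies in $k$ blocks, that each pair of points lies in $\lambda$ blocks, and that $\lambda(v-1)=k(k-1)$ \cite{BethJungnickelLenz1999}. Put $\lb=v-2k+\lambda$. Then
\begin{equation}\label{eq:standard}
k=N+\lambda,\qquad v=2N+\lambda+\lb,\qquad \lambda\lb=N(N-1).
\end{equation}
Since $N\ge2$, both $\lambda$ and $\lb$ are positive. The complements of the blocks form a symmetric $(v,v-k,\lb)$ design of the same order, the \emph{complement} of $\D$.

Write $\one_X$ for the characteristic function of $X\subseteq V$, and put $\one=\one_V$. Functions on $V$ are multiplied pointwise, and $\langle f,g\rangle=\sum_{s\in V}f(s)g(s)$. For every $w\in\Z^V$,
\begin{equation}\label{eq:frame}
\sum_B\langle w,\one_B\rangle\,\one_B=Nw+\lambda\langle w,\one\rangle\,\one,
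\end{equation}
where the sum runs over all blocks. Indeed, the value of the left side at a point $s$ is $kw(s)+\lambda\sum_{s'\ne s}w(s')$.

\subsection{Congruent triple intersections}
We first extend a congruence for three distinct blocks to triples with repetitions. For quasi-3 designs, the next lemma is the familiar integrality of the eigenvalues of the block graph of a derived design \cite{GoethalsSeidel1970}.

\begin{lemma}\label{lem:congruence}
Let $B_1\ne B_2$ be blocks and let $z\ge1$. Suppose that $|B_1\cap B_2\cap B|\equiv x\pmod z$ for every block $B\notin\{B_1,B_2\}$. Then
\[
k\equiv\lambda\equiv x\pmod z.
\]
In particular, $z\mid N$, and $|B_1\cap B_2\cap B|$ takes at least two values on the other blocks.
\end{lemma}
\begin{proof}
Put $X=B_1\cap B_2$ and apply \eqref{eq:frame} to $w=\one_X$. Since $\sum_B\one_B=k\one$, we obtain
\[
xk\,\one+(\lambda-x)(\one_{B_1}+\one_{B_2})\equiv N\one_X+\lambda^2\one\pmod z.
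\]
There are $\lb>0$ points outside $B_1\cup B_2$, and evaluation at one of them gives $xk\equiv\lambda^2$. Evaluation at a point of $B_1\setminus B_2$ now gives $\lambda\equiv x$, and evaluation at a point of $X$ gives $N\equiv0$. If the intersection size were constant, every positive integer would divide $N$.
\end{proof}

The use of intersection congruences to make a code self-orthogonal is well established \cite{Calderbank1988}. With triple intersections one has more, since the relevant lattice becomes closed under multiplication by differences of blocks.

\begin{theorem}[Divisibility of the order]\label{thm:divisibility}
Suppose that the intersections of three distinct blocks of $\D$ all have congruent sizes modulo $z$. Then $z\mid N$, and every prime divisor of $z$ divides $N/z$.
\end{theorem}
\begin{proof}
By Lemma~\ref{lem:congruence}, we have $z\mid N$ and
\begin{equation}\label{eq:alltriples}
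|B\cap B'\cap B''|\equiv\lambda\pmod z
\end{equation}
for all blocks $B,B',B''$, whether or not they are distinct. Suppose that a prime $p$ divides $z$ but not $N/z$. Let $Q$ be the largest power of $p$ dividing $z$. Then $N=QN_0$ with $p\nmid N_0$. Consider the additive group
\[
S=\bigl\{w\in\Z^V:\ Q\mid\langle w,\one\rangle\ \text{ and }\ Q\mid\langle w,\one_B\rangle\text{ for every block }B\bigr\}.
\]
Call $\delta=\one_C-\one_{C'}$ a \emph{difference} if $C$ and $C'$ are blocks. For every difference $\delta$ and block $B$, congruence~\eqref{eq:alltriples} gives
\begin{equation}\label{eq:generators}
\delta\in S,\qquad \delta\one_B\in S.
\end{equation}

We claim that $\delta S\subseteq S$. Let $w\in S$. Dividing \eqref{eq:frame} by $Q$ expresses $N_0w$ as an integer combination of $\one$ and the functions $\one_B$. Hence $N_0\delta w\in S$ by \eqref{eq:generators}. As $N_0$ is invertible modulo $Q$, it follows that $\delta w\in S$. Consequently every nonempty product of differences lies in $S$.

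Now fix a point $s$. For each point $s'\ne s$, choose a block $C$ containing both $s$ and $s'$, and a block $C'$ containing $s'$ but not $s$. The difference $\one_C-\one_{C'}$ has value $1$ at $s$ and value $0$ at $s'$. The product of these differences over all $s'\ne s$ is $\one_{\{s\}}$. Thus $Q$ divides $\langle\one_{\{s\}},\one\rangle=1$, a contradiction.
\end{proof}

The theorem is sharp. In $\PG_{m-1}(m,p)$ with $m\ge3$ and $p$ prime, one may take $z=p^{m-2}$, and then $N/z=p$.

\section{The parameter equation}\label{sec:equation}
\subsection{Normalized intersection numbers}
From now on, $\D$ is quasi-3 with triple intersection numbers $x<y$, and $z=y-x$. Lemma~\ref{lem:congruence} shows that the following quantities are integers.

\begin{definition}\label{def:parameters}
The \emph{normalized parameters} of $\D$ are
\[
n=\frac Nz,\qquad \alpha=\frac{\lambda-x}z,\qquad \beta=n+1-\alpha.
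\]
\end{definition}

If three blocks meet in $\tau$ points, their complements meet in $\lb-N+\lambda-\tau$ points. The complement of $\D$ is therefore quasi-3 with the same $z$ and $n$, and its smaller intersection number is $\lb-\beta z$. Thus complementation interchanges $(\lambda,\alpha)$ with $(\lb,\beta)$. Since $y\le\lambda$, we have $\alpha\ge1$, and likewise $\beta\ge1$.

The next proposition gives the forms of \eqref{eq:basic} that we shall use.

\begin{proposition}\label{prop:equation}
The parameters of a quasi-3 design satisfy
\begin{gather}
n\mid\alpha(\alpha-1)(\lambda+\lb-2),\label{eq:ndivides}\\
\alpha(\alpha-1)\lb+\beta(\beta-1)\lambda=(2\alpha\beta-n)(N-1).\label{eq:symmetric}
\end{gather}
Moreover, the integers
\[
E=\beta\lambda-(\alpha-1)(N-1),\qquad F=\alpha(N-1)-(\beta-1)\lambda
\]
satisfy
\begin{equation}\label{eq:EF}
E+F=\lambda+N-1,\qquad EF=\alpha(\alpha-1)(N-1).
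\end{equation}
In particular, $E$ and $F$ are positive if $\alpha\ge2$.
\end{proposition}
\begin{proof}
Fix blocks $B_1\ne B_2$, put $X=B_1\cap B_2$, and let $i_B=|X\setminus B|/z$. Then $i_B=0$ for $B_1$ and $B_2$, while $i_B\in\{\alpha-1,\alpha\}$ for the other $v-2$ blocks. A point is missed by $v-k$ blocks, and a pair of points by $\lb$ blocks. Using \eqref{eq:standard}, we find
\[
\sum_B|X\setminus B|=\lambda(v-k)=N(k-1),\qquad
\sum_B|X\setminus B|^2=\lambda(v-k)+\lambda(\lambda-1)\lb=\lambda N^2.
\]
Hence
\begin{equation}\label{eq:moments}
\sum_Bi_B=n(k-1),\qquad\sum_Bi_B^2=\lambda n^2.
\end{equation}
Summing $(i_B-\alpha)(i_B-\alpha+1)=0$ over the other $v-2$ blocks gives
\begin{equation}\label{eq:main}
\alpha(\alpha-1)(v-2)-(2\alpha-1)n(k-1)+\lambda n^2=0.
\end{equation}
Since $v-2\equiv\lambda+\lb-2\pmod n$, this proves \eqref{eq:ndivides}. Substitute $v-2=2(N-1)+\lambda+\lb$ and $k-1=N-1+\lambda$ in \eqref{eq:main}. The coefficient of $\lambda$ becomes $(n-\alpha+1)(n-\alpha)=\beta(\beta-1)$, and that of $N-1$ becomes $n-2\alpha\beta$. This proves \eqref{eq:symmetric}.

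The formula for $E+F$ is immediate. Because $\alpha\beta+(\alpha-1)(\beta-1)=2\alpha\beta-n$, we have
\[
EF=\lambda\bigl((2\alpha\beta-n)(N-1)-\beta(\beta-1)\lambda\bigr)-\alpha(\alpha-1)(N-1)^2.
\]
By \eqref{eq:symmetric}, the first term is $\alpha(\alpha-1)\lambda\lb=\alpha(\alpha-1)N(N-1)$. The formula for $EF$ follows.
\end{proof}

\subsection{The projective case}
The case $\alpha=1$ is the case $y=\lambda$ considered by Cameron \cite{Cameron1973}. We include the short reduction to the following theorem. The \emph{line} through two points is the intersection of all blocks containing them.

\begin{theorem}[Dembowski--Wagner {\cite{DembowskiWagner1960}}; see also {\cite[Chapter~XII]{BethJungnickelLenz1999}}]\label{thm:DW}
A symmetric $(v,k,\lambda)$ design with $\lambda\ge2$ and $k-\lambda\ge2$, all of whose lines have $(v-\lambda)/(k-\lambda)$ points, is isomorphic to $\PG_{m-1}(m,q)$ for some $m\ge3$ and some prime power $q$.
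\end{theorem}

\begin{proposition}\label{prop:projective}
If $\alpha=1$, then $\D$ is a projective plane or is isomorphic to $\PG_{m-1}(m,q)$ with $m\ge3$. If $\beta=1$, the same holds for the complement of $\D$.
\end{proposition}
\begin{proof}
Suppose $\alpha=1$ and $\lambda\ge2$. Equation~\eqref{eq:main} gives $k-1=n\lambda$, and hence $v-1=nk$. Every $i_B$ is now $0$ or $1$. By \eqref{eq:moments}, the intersection of two distinct blocks lies in exactly $v-n(k-1)=n+1$ blocks. Also
\[
v-\lambda=n(k-\lambda)+n\lambda+1-\lambda=(n+1)(k-\lambda).
\]
Thus Theorem~\ref{thm:DW} applies to the dual of $\D$. The design $\PG_{m-1}(m,q)$ is self-dual, so the first assertion follows. The second follows by complementation.
\end{proof}

\subsection{Consecutive intersection numbers and squarefree order}
Quasi-symmetric designs with consecutive intersection numbers were studied by Pawale \cite{Pawale2007}. The special case needed here follows directly from \eqref{eq:EF}.

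\begin{lemma}\label{lem:consecutive}
If $z=1$ and $\alpha,\beta\ge2$, then $\D$ or its complement is a biplane.
\end{lemma}
\begin{proof}
After complementation, assume $\lambda\le\lb$. Then $\lambda\le N-1$ by \eqref{eq:standard}, so $E+F\le2(N-1)$. We have $\alpha\le\beta$, since otherwise $F\ge(\alpha-\beta+1)(N-1)\ge2(N-1)$, contrary to $E>0$. As $z=1$, we also have $\lambda=\alpha+x$ and $N=\alpha+\beta-1$. Therefore
\[
F=\alpha(\alpha-1)-x(\beta-1).
\]

Suppose $x\ge1$. Then $F<\alpha(\alpha-1)$, so \eqref{eq:EF} gives $E>N-1$ and hence $F<\lambda$. On the other hand, $E<2(N-1)$ gives $F>\alpha(\alpha-1)/2$. It follows that
\[
x(\beta-1)<\frac{\alpha(\alpha-1)}2\le\frac{\alpha(\beta-1)}2.
\]
Thus $1\le x\le(\alpha-1)/2$, and in particular $\alpha\ge3$. But now
\[
\frac{\alpha(\alpha-1)}2<F\le\alpha+x-1\le\frac{3(\alpha-1)}2
\]
forces $\alpha<3$, a contradiction.

Hence $x=0$ and $F=\alpha(\alpha-1)$. Equation~\eqref{eq:EF} gives $E=N-1$ and $F=\lambda=\alpha$. Therefore $\lambda=2$.
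\end{proof}

\begin{theorem}[Squarefree order]\label{thm:squarefree}
A symmetric design of squarefree order is quasi-3 if and only if it or its complement has $\lambda\le2$.
\end{theorem}
\begin{proof}
In a design with $\lambda\le2$, three distinct blocks have at most one common point, so the design and its complement are quasi-3.

Conversely, let $\D$ be quasi-3 of squarefree order. If a prime $p$ divided $z$, Theorem~\ref{thm:divisibility} would give $p^2\mid N$. Hence $z=1$. If $\alpha,\beta\ge2$, Lemma~\ref{lem:consecutive} applies. Otherwise Proposition~\ref{prop:projective} applies. For $m\ge3$ the order $q^{m-1}$ of $\PG_{m-1}(m,q)$ is not squarefree, so only the projective planes and their complements remain.
\end{proof}

\section{Prime-power order}\label{sec:primepower}
\subsection{Reduction to a divisibility problem}
Proposition~\ref{prop:projective} and Lemma~\ref{lem:consecutive} allow us to assume, until Section~\ref{sec:classification}, that
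\begin{equation}\label{eq:standing}
N\text{ is a power of a prime }p,\qquad z\ge2,\qquad\alpha,\beta\ge2.
\end{equation}
These assumptions are preserved by complementation. The integer $n=\alpha+\beta-1$ is a power of $p$, and $2\le\alpha\le n-1$.

Let $P$ be the largest power of $p$ dividing $\alpha(\alpha-1)$. Then $P$ divides $\alpha$ or $\alpha-1$, so $P$ is a proper divisor of $n$. By \eqref{eq:ndivides},
\begin{equation}\label{eq:key}
\frac nP\ \Big|\ \lambda+\lb-2,\qquad\text{and in particular}\qquad p\mid\lambda+\lb-2.
\end{equation}
Together with $\lambda\lb=N(N-1)$, this will show that either $\lambda$ or $\lb$ divides $2(N-1)$, except in one case. The following lemma then removes a large common factor from $E$ and $F$.

\begin{lemma}\label{lem:reduction}
Suppose $\lambda=dt$ and $N-1=ct$, where $c,d,t$ are positive integers. Then there are positive integers $a,b$ such that
\begin{gather}
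a+b=c+d,\qquad (N-1)ab=\alpha(\alpha-1)c^2,\label{eq:ab}\\
dn=\alpha(c+d)-b=(\alpha-1)(c+d)+a.\label{eq:dn}
\end{gather}
Consequently, $P\mid b$ if $P\mid\alpha$, and $P\mid a$ if $P\mid\alpha-1$.
\end{lemma}
\begin{proof}
Take $a=E/t=d\beta-(\alpha-1)c$ and $b=F/t=\alpha c-d(\beta-1)$. Then \eqref{eq:ab} follows from \eqref{eq:EF}, and \eqref{eq:dn} follows from $n=\alpha+\beta-1$. The last assertion follows from \eqref{eq:dn}, because $P\mid n$.
\end{proof}

\subsection{Odd order}
\begin{proposition}\label{prop:odd}
Assume \eqref{eq:standing} with $p$ odd. Then, up to complementation, $(v,k,\lambda)=(506,101,20)$ and $(x,y)=(2,5)$.
\end{proposition}
\begin{proof}
By \eqref{eq:key}, the prime $p$ does not divide both $\lambda$ and $\lb$. We may assume $p\nmid\lambda$. Then $\lambda\mid N-1$, so Lemma~\ref{lem:reduction} applies with $d=1$ and $c=(N-1)/\lambda$. In particular, $a,b\le c$. Since $\lb=Nc$, we have $c(\lambda+\lb-2)\equiv-(2c+1)\pmod n$. Hence
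\begin{equation}\label{eq:odd}
\frac nP\ \Big|\ 2c+1.
\end{equation}

First suppose $P\mid\alpha-1$, which includes the possibility $P=1$. Write $\alpha-1=P\alpha_1$ and $a=Pa_1$. Then $n/P=\alpha_1(c+1)+a_1\ge c+2$, so \eqref{eq:odd} forces $n/P=2c+1$. Thus $\alpha_1=1$ and $a_1=c$. As $a\le c$, it follows that $P=1$, $\alpha=2$, $a=c$, and $b=1$. Equation~\eqref{eq:ab} now gives $N-1=2c$, so $\lambda=2$. This contradicts $x=\lambda-\alpha z\ge0$.

We may therefore assume $P\ge3$, $\alpha=P\alpha_1$, and $b=Pb_1$. Then $b_1\le c/3$, and
\[
\frac nP=\alpha_1(c+1)-b_1>\frac{2c+1}3.
\]
Since $2c+1$ is odd, \eqref{eq:odd} again forces $n/P=2c+1$. Hence $\alpha_1(c+1)=2c+1+b_1$, which gives $\alpha_1=2$ and $b_1=1$.

Put $G=2c+1=n/P$, a power of $p$. Since $a=c+1-P\ge1$, we have $G>2P$, and so $P\mid G$. Equation~\eqref{eq:ab} reads $(N-1)(G+1-2P)=(2P-1)(G-1)^2$, or equivalently
\[
N(G+1-2P)=G\bigl((2P-1)(G-2)+1\bigr).
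\]
Because $n=PG$ divides $N$, the second factor on the right is divisible by $P$. That factor is congruent to $3$ modulo $P$, so $P=3$. Now $N(G-5)=G(5G-9)$, where $G\ge9$ is a power of three. Thus $G-5$ divides $5G-9$, and hence divides $16$. The only solution is $G=9$. It gives $N=81$, $n=27$, $z=3$, $\alpha=6$, $c=4$, and $\lambda=20$, as required.
\end{proof}

\subsection{Even order}
Let $p=2$. By \eqref{eq:key} and \eqref{eq:standard}, both the sum and the product of $\lambda$ and $\lb$ are even. Hence $\lambda$ and $\lb$ are even. We distinguish two cases, according to whether both are multiples of four. The first uses a classical Diophantine result.

\begin{theorem}[Ljunggren {\cite{Ljunggren1943}}]\label{thm:ljunggren}
If $T\ge2$ and $\ell\ge3$ are integers and $(T^\ell-1)/(T-1)$ is a perfect square, then $(T,\ell)=(3,5)$ or $(7,4)$.
\end{theorem}

\begin{proposition}\label{prop:menon}
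Assume \eqref{eq:standing} with $p=2$, and suppose that $4$ divides both $\lambda$ and $\lb$. Then, up to complementation, $\D$ has the parameters \eqref{eq:menon} with $u=n/2$.
\end{proposition}
\begin{proof}
Here $\lambda+\lb-2\equiv2\pmod4$, so \eqref{eq:key} gives $P=n/2$. Put $u=n/2\ge2$. Since $2\le\alpha\le n-1$, we have $\{\alpha,\beta\}=\{u,u+1\}$. After complementation, assume $\alpha=u$. Equation~\eqref{eq:symmetric} becomes
\[
(u+1)\lambda+(u-1)\lb=2u(N-1).
\]
Using $\lambda\lb=N(N-1)$, we obtain
\begin{equation}\label{eq:square}
\bigl((u+1)\lambda-(u-1)\lb\bigr)^2=4(N-1)(N-u^2).
\end{equation}
Thus $N\ge u^2$. If $N=u^2$, then $(u+1)\lambda=u(N-1)$. Hence $\lambda=u^2-u$ and $z=u/2$, and we obtain \eqref{eq:menon}.

Suppose $N>u^2$. Write $N=2^e$ and $N/u^2=2^{e'}$, so that $1\le e'<e$ and $e-e'$ is even. By \eqref{eq:square}, the product $(2^e-1)(2^{e'}-1)$ is a square. Let $f=\gcd(e,e')$ and $T=2^f$. The two factors have greatest common divisor $T-1$, so $(T^{e/f}-1)/(T-1)$ is itself a square. Since $T$ is a power of two and $e/f\ge2$, Theorem~\ref{thm:ljunggren} gives $e=2f$ and $e'=f$. Then $2^f+1$ is a square, which forces $f=3$. This contradicts the fact that $e-e'$ is even.
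\end{proof}

\begin{proposition}\label{prop:sporadic}
Assume \eqref{eq:standing} with $p=2$, and suppose that $\lambda\equiv2\pmod4$. Then $(v,k,\lambda;x,y)$ is one of
\[
(70,46,30;\,18,20),\qquad(78,22,6;\,0,2),\qquad(266,106,42;\,14,18).
\]
\end{proposition}
\begin{proof}
The odd integer $\lambda/2$ divides $N-1$. Thus Lemma~\ref{lem:reduction} applies with $d=2$ and the odd integer $c=2(N-1)/\lambda$. We have $\lb=Nc/2$, which is a multiple of $n$ because $z\ge2$. Hence $c(\lambda+\lb-2)\equiv-2(c+1)\pmod n$, and \eqref{eq:key} shows that $n/P$ divides $2(c+1)$. We may therefore write
\[
n=2gP,\qquad c+1=jg,
\]
where $g\ge1$ and $P\ge2$ are powers of two, $j\ge1$, and $jg$ is even. By \eqref{eq:ab}, we have $a+b=jg+1$, so $a,b\le jg$.

\medskip
\noindent\emph{Case 1: $P\mid\alpha$.} Write $\alpha=P\alpha_1$ and $b=Pb_1$, where $\alpha_1$ is odd. Equation~\eqref{eq:dn} gives
\[
4g=\alpha_1(jg+1)-b_1,\qquad Pb_1\le jg.
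\]
Since $b_1\le jg/2$, it follows that $(2\alpha_1-1)j<8$. Thus either $(\alpha_1,j)=(3,1)$, or $\alpha_1=1$ and $j\le7$.

If $(\alpha_1,j)=(3,1)$, then $b_1=3-g$ with $g$ even. Hence $g=2$, $b_1=1$, and $P=2$. We obtain $c=1$, $\alpha=6$, and $(a,b)=(1,2)$, so \eqref{eq:ab} gives $N=16$. Then $\lambda=30$, $n=8$, and $z=2$. This is the first parameter set.

Let $\alpha_1=1$. Then $b_1=(j-4)g+1$, so $4\le j\le7$, and \eqref{eq:ab} becomes
\begin{equation}\label{eq:case1}
(N-1)ab_1=(P-1)c^2,\qquad a=jg+1-Pb_1.
\end{equation}
Note that $a$ is odd. If $j=4$, then \eqref{eq:case1} rearranges to
\[
N(4g+1-P)=4g\bigl((P-1)(4g-2)+1\bigr).
\]
The left side is divisible by $2n=4gP$, whereas the right side is an odd multiple of $4g$. This is impossible. If $j\ge5$, the inequality $Pb_1\le jg$ leaves four possibilities for $(P,j)$.
\begin{itemize}
\item $(P,j)=(2,5)$. Here $a=3g-1>1$ and $3c=5a+2$. Thus $a$ is coprime to $c$, contrary to \eqref{eq:case1}.
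\item $(P,j)=(2,6)$. Here $a=2g-1$ and $c=3a+2$, so \eqref{eq:case1} forces $a=1$. Then $b_1=3$ does not divide $c^2=25$.
\item $(P,j)=(2,7)$. Here $a=g-1$ and $c=7a+6$, so $a\mid36$ and $g\in\{2,4\}$. Then $(b_1,c)=(7,13)$ or $(13,27)$, and $b_1\nmid c^2$.
\item $(P,j)=(4,5)$. Here $a=g-3$, $b_1=g+1$, and $c=5b_1-6$, so $g\ge4$ and $g+1\mid108$. Thus $g=8$, and $a=5$ does not divide $3c^2=3\cdot39^2$.
\end{itemize}

\medskip
\noindent\emph{Case 2: $P\mid\alpha-1$.} Write $\alpha-1=P\alpha_1$ and $a=Pa_1$, where $\alpha_1$ is odd. Equation~\eqref{eq:dn} gives
\[
a_1=(4-\alpha_1j)g-\alpha_1\ge1,\qquad Pa_1\le jg.
\]
Hence $\alpha_1j\le3$, and there are four possibilities for $(\alpha_1,j)$.
\begin{itemize}
\item $(\alpha_1,j)=(1,1)$. Here $a_1=3g-1>g/2$, which is impossible.
\item $(\alpha_1,j)=(1,2)$. Here $P(2g-1)\le2g$, so $g=1$ and $P=2$. Then $c=1$, $\alpha=3$, and $(a,b)=(2,1)$. Equation~\eqref{eq:ab} gives $N=4=n$, contrary to $z\ge2$.
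\item $(\alpha_1,j)=(1,3)$. Here $a_1=g-1$, $c=3g-1$, and $b=3g+1-P(g-1)$. Equation~\eqref{eq:ab} reads
\[
(N-1)(g-1)b=(P+1)(3g-1)^2.
\]
Since $g\ge2$, we have $P\le3g/(g-1)\le6$, and the odd integer $g-1$ divides $P+1$. Thus $(g,P)$ is $(2,2)$, $(2,4)$, or $(4,2)$, with $b=5$, $3$, or $7$, respectively. In the last two cases $b$ does not divide the right side. The first gives $N=16$, $\lambda=6$, $\alpha=3$, and $z=2$, which is the second parameter set.
\item $(\alpha_1,j)=(3,1)$. Here $1\le g-3\le g/2$, so $g=4$, $c=3$, and $P\in\{2,4\}$. We have $\alpha=3P+1$ and $(a,b)=(P,5-P)$. For $P=4$, equation~\eqref{eq:ab} gives $N=352$, which is not a power of two. For $P=2$ it gives $N=64$, $\lambda=42$, $\alpha=7$, and $z=4$, which is the third parameter set.\qedhere
\end{itemize}
\end{proof}

\subsection{The classification}\label{sec:classification}
\begin{theorem}[Prime-power order]\label{thm:primepower}
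Let $\D$ be a quasi-3 design of prime-power order. After replacing $\D$ by its complement if necessary, one of the following holds:
\begin{enumerate}
\item $\lambda\le2$;
\item $\D\cong\PG_{m-1}(m,q)$ for some $m\ge3$ and some prime power $q$;
\item $\D$ has the parameters \eqref{eq:menon}, where $u\ge4$ is a power of two;
\item $(v,k,\lambda;x,y)$ is one of
\[
(70,24,8;\,2,4),\quad(78,22,6;\,0,2),\quad(266,106,42;\,14,18),\quad(506,101,20;\,2,5).
\]
\end{enumerate}
\end{theorem}
\begin{proof}
If $\alpha=1$ or $\beta=1$, Proposition~\ref{prop:projective} gives (1) or (2). If $\alpha,\beta\ge2$ and $z=1$, Lemma~\ref{lem:consecutive} gives (1). Otherwise \eqref{eq:standing} holds. For odd order, apply Proposition~\ref{prop:odd}. For even order, $\lambda$ and $\lb$ are both even, so Proposition~\ref{prop:menon} or Proposition~\ref{prop:sporadic} applies to $\D$ or to its complement. In the former case, $z=u/2\ge2$ gives $u\ge4$. In the latter, the complement of a design with parameters $(70,46,30;18,20)$ has parameters $(70,24,8;2,4)$.
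\end{proof}

Every parameter set in case~(3) occurs \cite{Kantor1975}. To see this, take as points the vectors of $\F_2^{2m}$, where $u=2^{m-1}$, and as blocks the translates of the support of a hyperbolic quadratic form. The symmetric difference of three blocks is a block or the complement of a block. If three distinct blocks have $\tau$ common points, their symmetric difference has size $3k-6\lambda+4\tau$. Hence $\tau$ takes only two values.

\begin{remark}\label{rem:sporadic}
The first two sets in case~(4) are excluded by earlier work. For $(70,24,8)$, a derived design would be a quasi-symmetric $2$-$(24,8,7)$ design with intersection numbers $2$ and $4$. Brouwer and Calderbank \cite{BrouwerCalderbank1986} proved that there is no such design.

For $(78,22,6)$, a derived design has $77$ blocks of size six, any two of which share at most two points. Since $77\binom63=\binom{22}3$, it is a Steiner system $S(3,6,22)$. Thus any three points of $\D$ lie in $0$ or $2$ blocks, just as any three blocks share $0$ or $2$ points. This is the semi-symmetric 3-design on $78$ points whose nonexistence was proved by Hughes \cite{Hughes1983}.
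\end{remark}

\begin{remark}\label{rem:onepair}
Lemma~\ref{lem:congruence} and Proposition~\ref{prop:equation} use only one pair of blocks. Suppose that a symmetric design of prime-power order has a single pair $B_1,B_2$ for which $|B_1\cap B_2\cap B|$ takes just two values on the other blocks. If $\alpha,\beta\ge2$, the proof above still places the parameters in case~(1), (3), or (4) of Theorem~\ref{thm:primepower}. In particular, this applies when just one derived or residual design is quasi-symmetric and $\alpha,\beta\ge2$.
\end{remark}

Table~\ref{tab:summary} lists the possibilities with $\lambda,\lb\ge3$, together with their normalized parameters.

\begin{table}[!htb]
\centering\small
\caption{Quasi-3 designs of prime-power order with $\lambda,\lb\ge3$, up to complementation.}\label{tab:summary}
\begin{tabularx}{\linewidth}{@{}l c c c c X@{}}\toprule
Design or parameters & $N$ & $z$ & $n$ & $\alpha$ & Status\\\midrule
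$\PG_{m-1}(m,q)$, $m\ge3$ & $q^{m-1}$ & $q^{m-2}$ & $q$ & $1$ & Exists.\\
$(4u^2,2u^2-u,u^2-u)$ & $u^2$ & $u/2$ & $2u$ & $u$ & Exists for each power of two $u\ge4$.\\
$(70,24,8)$ & $16$ & $2$ & $8$ & $3$ & Does not exist \cite{BrouwerCalderbank1986}.\\
$(78,22,6)$ & $16$ & $2$ & $8$ & $3$ & Does not exist \cite{Hughes1983}.\\
$(266,106,42)$ & $64$ & $4$ & $16$ & $7$ & Not decided here.\\
$(506,101,20)$ & $81$ & $3$ & $27$ & $6$ & Not decided here.\\\bottomrule
\end{tabularx}
\end{table}

\section{Open problems}\label{sec:open}
For squarefree orders the classification reduces to the existence of planes and biplanes. For prime-power orders it leaves, in addition, two parameter sets and the structure of the designs with parameters \eqref{eq:menon}.

\paragraph{The two sporadic parameter sets.}
Is there a quasi-3 design with parameters $(266,106,42)$ or $(506,101,20)$? Its derived designs would be quasi-symmetric $2$-$(106,42,41)$ designs with intersection numbers $14$ and $18$, or quasi-symmetric $2$-$(101,20,19)$ designs with intersection numbers $2$ and $5$, respectively. Both sets satisfy the conclusion of Theorem~\ref{thm:divisibility}. Excluding the second would show that projective spaces give the only quasi-3 designs of odd prime-power order with $\lambda,\lb\ge3$, up to complementation.

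\paragraph{General orders.}
For an arbitrary order, every prime divisor of $z$ divides $n$, and $n$ divides $\alpha(\alpha-1)(\lambda+\lb-2)$. If $n$ has several prime divisors, they may be distributed among the three factors in many ways, and the argument of Section~\ref{sec:primepower} no longer gives a short list. For example, the parameters \eqref{eq:menon} satisfy both conditions for every even $u$. Orders with exactly two prime divisors are the next case to consider.

\paragraph{A stronger divisibility condition.}
In Table~\ref{tab:summary}, we have $z\mid n$ in every row except the first. Does $z\mid n$ hold for every quasi-3 design with $\alpha,\beta\ge2$? Theorem~\ref{thm:divisibility} gives a positive answer whenever $z$ is squarefree.

\end{document}
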